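\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\pser}[1]{[\![#1]\!]}

\begin{document}
\title[Character varieties via random generation]
{Counting points of free group character varieties by random generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the formulas of Mozgovoy and Reineke for
the counting polynomials and $E$-polynomials of the $\GL_d$-character varieties
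of a free group. We deduce them from the fact that random elements of a module
generate exactly one submodule. The proof uses no Hall algebra and no
$q$-series identity.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

The completely reducible complex representations of dimension $d$ of a finitely
generated group $\Gamma$ are parametrized by the character variety
\[X_d=\Hom(\Gamma,\GL_d(\bC))/\!\!/\GL_d(\bC),\]
and the irreducible ones form an open subset $X_d^\irr$. Since the work of
Hausel and Rodriguez-Villegas \cite{HRV}, counting over finite fields has been
a standard way to compute invariants of such varieties.

Throughout this note, $\Gamma$ is the free group on generators $x_1,\dots,x_m$,
where $m\ge0$. For a prime power $q$, let $A_d(q)$ be the number of isomorphism
classes of completely reducible $d$-dimensional representations of $\Gamma$
over $\bF_q$. Let $A_d^\irr(q)$ be the number of those classes that are
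absolutely irreducible.

As in \cite{MR}, two general facts connect these numbers with geometry.
\begin{enumerate}
\item[(a)] The variety $X_d$ has a model over $\bZ$, and $X_d^\irr$ has a model
over some ring $\bZ[1/N]$, both separated and of finite type. Their numbers of
$\bF_q$-points are $A_d(q)$ and, for $q$ prime to $N$, $A_d^\irr(q)$. This rests
on Seshadri's invariant theory \cite{Seshadri}; see \cite[\S3]{BH} and
\cite[\S2.2]{Korthauer}.
\item[(b)] Let $Y$ be a separated scheme of finite type over $\bZ[1/N]$, and let
$P$ be an integer polynomial with $|Y(\bF_q)|=P(q)$ for all $q$ prime to $N$.
Then $Y(\bC)$ is called polynomial count, and its $E$-polynomial is $P(uv)$, by
a theorem of Katz \cite[Appendix]{HRV}.
\end{enumerate}
We use them only in the last line of the proof. Our aim is to reprove the main
result of Mozgovoy and Reineke \cite[Theorems 1.1 and 1.2]{MR}, whose first part
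reads as follows.

\begin{theorem}\label{t1}
The functions $A_d(q)$ and $A_d^\irr(q)$ are given, for all prime powers $q$, by
polynomials in $\bZ[q]$. Hence $X_d$ and $X_d^\irr$ are polynomial count, and
\[E(X_d;u,v)=A_d(uv),\qquad E(X_d^\irr;u,v)=A_d^\irr(uv).\]
\end{theorem}

The second part identifies these polynomials. For $f\in t\bQ(q)\pser t$ put
\[\Exp(f)=\exp\Big(\sum_{j\ge1}\frac1j f(q^j,t^j)\Big).\]
Thus $\Exp$ turns sums into products and sends $q^it^d$ to $(1-q^it^d)^{-1}$. It
is a bijection onto $1+t\bQ(q)\pser t$. We write $\Log$ for its inverse and set
$\Pow(f,g)=\Exp(g\Log f)$. Let $T$ be the operator that multiplies the
coefficient of $t^d$ by $q^{(1-m)\binom d2}$, and let
\[F(t)=\sum_{d\ge0}\ \prod_{i=1}^d(q^i-1)^{m-1}\,t^d.\]

\begin{theorem}\label{t2}
The following identities hold in $\bQ(q)\pser t$:
\begin{align*}
\sum_{d\ge0}A_d(q)t^d&=\Pow\big(T^{-1}(F^{-1}),\,1-q\big),\\
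\sum_{d\ge1}A_d^\irr(q)t^d&=(1-q)\Log\big(T^{-1}(F^{-1})\big).
\end{align*}
\end{theorem}

The proof in \cite{MR} refers for its main steps to \cite{MR09}, which builds on
\cite{Reineke}. One constructs a completed Hall algebra and an integration
homomorphism. One then inverts the sum of all representations, using the
$q$-binomial theorem. The inverse is integrated by means of the orders of the
automorphism groups of semisimple modules and Heine's formula, and a product
formula for $\Pow$ brings the result into plethystic form. The extension to
virtually free groups in \cite{Korthauer} and the recent account \cite{Zamora}
also go through the Hall algebra.

Our proof needs none of these steps. The probability that random elements
generate a finite module is a product over the simple modules, because it is the
probability that certain random vectors are linearly independent. We add up
these probabilities over all submodules, and the sum is $1$. For a free
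$\bF_q\Gamma$-module of rank $n$, each term depends only on the codimension of
the submodule. Letting $n\to\infty$ gives Theorem~\ref{t2}. Apart from linear
algebra, the argument uses only Schur's lemma and Wedderburn's theorems.

The ingredients are classical, and we prove them all. Sorting tuples by the
subobject they generate goes back to P.~Hall \cite{Hall}. Lemma~\ref{rank} is a
numerical form of the Schreier formula of Lewin \cite{Lewin}. The passage to
large rank comes from Cohen and Lenstra \cite{CL} and Friedman and Washington
\cite{FW}; see \cite{Huang} for a formulation close to Lemma~\ref{limit}, and
\cite{LW} for random groups. The work closest to our Section~\ref{random} is that
of Corob Cook, Kionke and Vannacci \cite[Theorem~A]{CKV}. Under a growth
condition, they express the probability of generating a completed group ring
through the numbers of absolutely irreducible representations. The standard
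Lemma~\ref{descent} is also used in the earlier proof
\cite[Lemma~3.2]{MR09}. What appears to be new is the derivation of
Theorem~\ref{t2} from these facts.

Section~\ref{submodules} contains two counts concerning submodules of free
modules. In Section~\ref{random} we add up the generation probabilities, and in
Section~\ref{polynomials} we deduce Theorems~\ref{t1} and~\ref{t2}.

\section{Counting submodules}\label{submodules}

Fix a finite field $k=\bF_q$ and put $R=k\Gamma$. Modules are left $R$-modules,
$\Hom$ and $\End$ refer to $R$-linear maps, and dimensions are taken over $k$
unless stated otherwise.

\begin{lemma}\label{rank}
If $N\subset R^n$ is a submodule of codimension $d$ and $S$ is a finite module,
then
\[|\Hom(N,S)|=|S|^{\,n+(m-1)d}.\]
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_n$ be the standard generators of $R^n$. To a $k$-linear map
$\phi\colon R^n\to S$ attach the values $\phi(b_1),\dots,\phi(b_n)$ and the $m$
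linear maps
\[c_i=\phi x_i-x_i\phi\colon R^n\to S.\]
These data can be prescribed arbitrarily, and they determine $\phi$. Indeed, the
$k$-basis $\{wb_l: w\in\Gamma,\ 1\le l\le n\}$ of $R^n$, with edges $b\to x_ib$,
forms $n$ trees with roots $b_1,\dots,b_n$. Each edge carries one equation
$\phi(x_ib)=x_i\phi(b)+c_i(b)$, which determines the value of $\phi$ at either
end from the value at the other.

The restriction $\phi|_N$ is $R$-linear exactly when all $c_i$ vanish on $N$.
So there are $|S|^{n+md}$ maps $\phi$ with $R$-linear restriction. Each element
of $\Hom(N,S)$ has $|S|^d$ linear extensions to $R^n$, and the claim follows.
\end{proof}

Let $z_{n,d}$ be the number of submodules of codimension $d$ in $R^n$.

\begin{lemma}\label{limit}
The number $z_{n,d}$ is finite, and
$\lim_{n\to\infty}q^{-nd}z_{n,d}=|\GL_d(k)|^{m-1}$.
\end{lemma}

\begin{proof}
A submodule $N\subset R^n$ with a basis of its $d$-dimensional quotient $R^n/N$
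is the same as an action of $\Gamma$ on $k^d$ with an $n$-tuple of vectors
generating $k^d$ as a module. There are $|\GL_d(k)|^m$ actions, and every tuple
that spans $k^d$ as a vector space generates it. Hence
\[|\GL_d(k)|^m\prod_{i=0}^{d-1}(q^n-q^i)\ \le\ z_{n,d}\,|\GL_d(k)|\ \le\
|\GL_d(k)|^m\,q^{nd}.\qedhere\]
\end{proof}

\section{Random generation}\label{random}

From now on, $S$ runs over the isomorphism classes of finite-dimensional simple
modules. There are finitely many in each dimension. The ring $\End S$ is a
finite division ring, hence a field, and we denote its order by $q_S$. For a
module $M$ such that all the sets $\Hom(M,S)$ are finite, put
\[h_S=h_S(M)=\dim_{\End S}\Hom(M,S),\qquad
P_M(t)=\prod_S\ \prod_{i=0}^{h_S-1}\big(1-q_S^i\,t^{\dim S}\big).\]
This is a power series in $t$, and a polynomial if $M$ is finite.

\begin{lemma}\label{prob}
The probability that $s\ge1$ independent uniformly random elements of a finite
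module $M$ generate $M$ is $P_M(q^{-s})$.
\end{lemma}

\begin{proof}
For each $S$, choose a basis $f_{S,1},\dots,f_{S,h_S}$ of $\Hom(M,S)$ over
$\End S$. The resulting map $M\to\bigoplus_S S^{h_S}$ is surjective. Otherwise a
nonzero map from its semisimple target to some $S$ would vanish on the image,
and this would be a linear relation among the $f_{S,i}$. So for random
$a_1,\dots,a_s\in M$, the vectors
\[y_{S,i}=\big(f_{S,i}(a_1),\dots,f_{S,i}(a_s)\big)\in S^s\]
are independent random variables, each uniformly distributed.

The elements $a_1,\dots,a_s$ generate $M$ if and only if no nonzero map from $M$
to a simple module kills them all. This says that, for every $S$, the vectors
$y_{S,1},\dots,y_{S,h_S}$ are linearly independent over $\End S$. Since
$|S^s|=q^{s\dim S}$, the probability of this for a given $S$ is
$\prod_{i=0}^{h_S-1}(1-q_S^i\,q^{-s\dim S})$.
\end{proof}

\begin{lemma}\label{total}
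If $M$ is a finite module or $M=R^n$, then
\[\sum_{N\subset M}t^{\dim M/N}P_N(t)=1,\]
where $N$ runs over the submodules of finite codimension.
\end{lemma}

\begin{proof}
Let $M$ be finite. By Lemma~\ref{prob}, the term indexed by $N$, evaluated at
$t=q^{-s}$, is the probability that $s$ random elements of $M$ lie in $N$ and
generate it. These probabilities add up to $1$ for every $s\ge1$, so the
identity of polynomials holds.

Let $M=R^n$. The sum is defined by Lemmas~\ref{rank} and~\ref{limit}. Fix $D$,
and let $N_0$ be the intersection of the finitely many submodules of codimension
at most $D$. Suppose that $N$ has codimension $d\le D$ and that $\dim S\le D-d$.
Then the kernel of any map $N\to S$ has codimension at most $D$ in $M$, so it
contains $N_0$. Therefore $t^dP_N\equiv t^dP_{N/N_0}$ modulo $t^{D+1}$. So modulo
$t^{D+1}$ the sum for $M$ equals the sum for the finite module $M/N_0$, which is
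$1$.
\end{proof}

We apply this to determine the series
\begin{equation}\label{G}
G(t)=\exp\Big(\sum_S\sum_{l\ge1}\frac{t^{\,l\dim S}}{l\,(1-q_S^l)}\Big)
\in\bQ\pser t.
\end{equation}

\begin{theorem}\label{key}
We have $G=T^{-1}(F^{-1})$, where $T$ and $F$ are evaluated at $q=|k|$.
\end{theorem}

\begin{proof}
Let $N\subset R^n$ have codimension $d$, and put $r=n+(m-1)d$. Lemma~\ref{rank}
says that $q_S^{h_S(N)}=q^{r\dim S}$ for every $S$. Summing a geometric
progression, we get
\[\log P_N(t)
=-\sum_{S,\,l}\frac{t^{\,l\dim S}}{l}\sum_{i=0}^{h_S(N)-1}q_S^{il}
=\sum_{S,\,l}\frac{(q^rt)^{l\dim S}-t^{\,l\dim S}}{l\,(1-q_S^l)},\]
that is, $P_N(t)=G(q^rt)/G(t)$. Lemma~\ref{total} now reads
\begin{equation}\label{finite}
\sum_{d\ge0}z_{n,d}\,t^d\,G\big(q^{\,n+(m-1)d}\,t\big)=G(t).
\end{equation}
Replace $t$ by $q^{-n}t$ and let $n\to\infty$ in each coefficient. The right
side tends to $G(0)=1$. On the left, the coefficient of $t^D$ involves only the
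terms with $d\le D$, so Lemma~\ref{limit} gives
\begin{equation}\label{infinite}
\sum_{d\ge0}|\GL_d(k)|^{m-1}\,t^d\,G\big(q^{(m-1)d}\,t\big)=1.
\end{equation}
Since $\binom{d+e}2=\binom d2+\binom e2+de$, we have
$T\big(t^dG(q^{(m-1)d}t)\big)=T(t^d)\,T(G)$. Since
$|\GL_d(k)|=q^{\binom d2}\prod_{i=1}^d(q^i-1)$, we have
$T\big(\sum_d|\GL_d(k)|^{m-1}t^d\big)=F$. So $T$ turns \eqref{infinite} into
$F\cdot T(G)=1$.
\end{proof}

\section{The counting polynomials}\label{polynomials}

It remains to rewrite sums over simple modules in terms of absolutely
irreducible representations. Write $q_S=q^{e_S}$.

\begin{lemma}\label{descent}
For $d,j\ge1$, the number $A_d^\irr(q^j)$ is the sum of the $e_S$ over all $S$
such that $e_S\mid j$ and $\dim S=de_S$.
\end{lemma}

\begin{proof}
Put $K=\bF_{q^j}$. A finite-dimensional simple $K\Gamma$-module is the sum of the
translates $\lambda S$, $\lambda\in K^\times$, of any simple $R$-submodule $S$.
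So, as an $R$-module, it is a sum of copies of a unique $S$.

Fix $S$, and put $L=\End S$ and $r=\dim_LS$. By Wedderburn's theorem, the image
of $R$ in $\End_kS$ is $\Mat_r(L)$. The $K\Gamma$-modules that are sums of
copies of $S$ are therefore the modules over $\Mat_r(K\otimes_kL)$. The ring
$K\otimes_kL$ is a product of fields. Each factor $K'$ gives one simple module
$(K')^r$, with endomorphism field $K'$, and this module is absolutely
irreducible exactly when $K'=K$. If $e_S\nmid j$, no factor equals $K$. If
$e_S\mid j$, then $K\otimes_kL\cong K^{e_S}$, and we obtain $e_S$ absolutely
irreducible representations of dimension $r=(\dim S)/e_S$ over $K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
Let $c$ be any rational-valued function on prime powers. Applying
Lemma~\ref{descent} and writing $j=le_S$, we find
\begin{equation}\label{swap}
\sum_{j\ge1}\frac{c(q^j)}{j}\sum_{d\ge1}A_d^\irr(q^j)\,t^{jd}
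=\sum_S\sum_{l\ge1}\frac{c(q_S^l)}{l}\,t^{\,l\dim S}.
\end{equation}

First take $c(x)=1/(1-x)$. The right side of \eqref{swap} is $\log G$. By
Theorem~\ref{key}, for every prime power $q$,
\[\sum_{j,d\ge1}\frac{A_d^\irr(q^j)}{j\,(1-q^j)}\,t^{jd}=\log T^{-1}(F^{-1}).\]
The coefficient of $t^d$ on the left is $A_d^\irr(q)/(1-q)$ plus terms involving
smaller dimensions. On the right it is a rational function of $q$. By induction
on $d$, each $A_d^\irr$ is given by a rational function. As there are infinitely
many prime powers, we obtain in $\bQ(q)\pser t$
\begin{equation}\label{irr}
\Exp\Big(\frac1{1-q}\sum_{d\ge1}A_d^\irr(q)t^d\Big)=T^{-1}(F^{-1}).
\end{equation}

Next take $c=1$. The right side of \eqref{swap} is the logarithm of
$\prod_S(1-t^{\dim S})^{-1}$, which is the generating series of the semisimple
modules. Hence
\begin{equation}\label{ss}
\sum_{d\ge0}A_d(q)t^d=\Exp\Big(\sum_{d\ge1}A_d^\irr(q)t^d\Big).
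\end{equation}
Equations \eqref{irr} and \eqref{ss} together are Theorem~\ref{t2}.

For Theorem~\ref{t1}, suppose that $f_1,\dots,f_{d-1}\in\bZ[q]$. Then
$\Exp(\sum_{e<d}f_et^e)$ is a finite product of factors $(1-q^it^e)^{\pm1}$. So
the coefficient of $t^d$ in $\Exp(\sum_{e\ge1}f_et^e)$ differs from $f_d$ by an
element of $\bZ[q]$. By induction, $\Exp$ restricts to a bijection
\[t\bZ[q]\pser t\to1+t\bZ[q]\pser t.\]
If $m\ge1$, then $T^{-1}(F^{-1})$ lies in $1+t\bZ[q]\pser t$, so \eqref{irr} gives
$A_d^\irr\in\bZ[q]$. If $m=0$, then $\Gamma$ is trivial, so $A_1^\irr=1$ and
$A_d^\irr=0$ for $d>1$. In both cases \eqref{ss} gives $A_d\in\bZ[q]$. The
statements on $X_d$ and $X_d^\irr$ follow from facts (a) and (b) of
Section~\ref{intro}.
\end{proof}

As a check, one can read \eqref{finite} before passing to the limit. Applying
$T$ and using $T(G)=F^{-1}$ gives
\[\sum_{d\ge0}z_{n,d}\,t^d=T^{-1}\big(F(q^nt)/F(t)\big).\]
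For $m=2$ and $n=1$ this yields $z_{1,1}=(q-1)^2$ and
$z_{1,2}=q^2(q-1)^3(q+2)$. Both values agree with the count of one-sided ideals
by Bacher and Reutenauer \cite[Theorem~1]{BR}.

\end{document}
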